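\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\T}[1]{#1^{\mathsf{T}}}
\newcommand{\Halt}{\mathrm{Halt}}

\title{Adaptive Sensing for Tensor Recovery:\\ Optimal Lower Bounds and a Jump at the Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how many adaptive linear measurements are needed to recover a rank-one tensor of order $p$, side $n$ and norm about $\alpha\sqrt n$ in unit Gaussian noise. For matrices and a large constant $\alpha$, the power method uses only $O(n\log n)$ measurements. We prove that no such saving exists for $p\ge 3$. At any constant $\alpha$, every algorithm needs $\Omega(n^p)$ measurements, whatever its number of rounds and its running time.

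We then let $\alpha$ grow. Polynomial time recovery is conjectured to be possible only above $\alpha_*=n^{(p-2)/4}$. Above this threshold we determine the number of measurements up to logarithmic factors. For even $p$ we show that this number jumps from $\tilde\Theta(n^{p/2})$ to $\tilde\Omega(n^{(p+1)/2})$ as $\alpha$ falls through a polylogarithmic window around $\alpha_*$. The conjectured computational threshold is therefore an unconditional phase transition in a model where computation is free.

The same proof gives optimal bounds for worst-case problems. Approximating the spectral norm of a tensor within a constant factor takes $\Omega(n^p)$ adaptive measurements. In a turnstile stream, the number of passes times the space must be $\Omega(n^p)$. Maximizing a form of degree $p$ on the sphere within a constant factor takes $\Omega(n^{p-1})$ gradient queries.
\end{abstract}

\section{Introduction}
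In adaptive sensing, a structured object is observed through noisy linear measurements, each of which may depend on the earlier responses. For sparse vectors, adaptivity can save a nearly logarithmic factor \cite{IPW}. For low rank matrices it saves much more. Let $A$ be an $n\times n$ matrix of rank one and norm $\alpha\sqrt n$, where $\alpha$ is a large constant, and suppose that orthonormal measurements carry unit Gaussian noise. Non-adaptive algorithms then use $\Theta(n^2)$ measurements \cite{CP,LW}, whereas the power method uses $O(n\log n)$.

Kacham and Woodruff \cite{KW} showed that this saving has a price in rounds: with $k$ measurements per round, $\Omega(\log(n^2/k)/\log\log n)$ rounds are necessary. They remark that their argument extends to tensors. A bound on rounds, however, does not tell us whether there is anything to be saved for tensors in the first place.

We work with the tensor version of their hard distribution. Fix $p\ge3$, and let
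\[
 X=x_1\otimes\cdots\otimes x_p,\qquad \mu=\frac{\alpha}{n^{(p-1)/2}},\qquad T=\mu X+G .
\]
Here $x_1,\dots,x_p\in\R^n$ and $G\in(\R^n)^{\otimes p}$ have independent $N(0,1)$ entries, so the signal $\mu X$ has norm about $\alpha\sqrt n$. In the \emph{symmetric model} we take $x_1=\dots=x_p$ instead.

An algorithm adaptively chooses tensors $q$ and receives the real numbers $\la q,T\ra$. We may take its queries to be orthonormal. By rotational invariance, it then receives $\la q,\mu X\ra$ plus fresh $N(0,1)$ noise, which is the model of \cite{KW}. It \emph{recovers} $X$ if its output satisfies $\|\hat X-X\|^2\le\|X\|^2/4$ in Frobenius norm. Let $k^*(\alpha)$ be the least number of measurements that allows recovery with probability $9/10$.

In the asymmetric model, a fixed unit measurement has signal to noise ratio $1/N$, where
\[
 N=\mu^{-2}=n^{p-1}/\alpha^2 .
\]
A standard argument, in the style of \cite{ACD}, gives $k^*=\Omega(N)$. For matrices and constant $\alpha$ this is tight up to a logarithm. For tensors it leaves the whole range from $n^{p-1}$ to $n^p$ open.

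Tensors also have a second threshold. Given all of $T$, recovery is possible once $\alpha$ is a large constant \cite{MR}. Known polynomial time algorithms need $\alpha$ to be of order
\[
 \alpha_*=n^{(p-2)/4},
\]
and this is conjectured to be necessary \cite{HSS,HKP,KWB}. The definition of $k^*$ places no limit on computation, so it is not clear that $k^*$ should notice this threshold. We are led to two questions.
\begin{center}
\emph{Can unlimited adaptivity avoid reading a constant fraction of a noisy tensor?\\
Does the number of measurements detect the computational threshold?}
\end{center}
We show that the answer to the first is no and that, for even $p$, the answer to the second is yes.

\subsection{Our Results}
Throughout, $n$ is sufficiently large and the positive constants $c,C$ depend only on $p$. All lower bounds hold for randomized algorithms with any number of rounds.

\begin{theorem}\label{thm:full}
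Let $1\le\alpha\le\alpha_*/\log^Cn$. In both the asymmetric and the symmetric model, any algorithm that recovers $X$, or distinguishes $T$ from $G$, with probability at least $2/3$ makes at least
\[
 c\,n^p/\alpha^{4(p-1)/(p-2)}
\]
measurements. In particular, $k^*(\alpha)=\Theta(n^p)$ for every sufficiently large constant $\alpha$.
\end{theorem}

Our second theorem has a sharper dependence on $\alpha$ and covers both sides of the threshold.

\begin{theorem}\label{thm:jump}
In the asymmetric model the following hold.
\begin{enumerate}
\item[(a)] If $C\le\alpha\le\alpha_*/\log^Cn$, then
\[
 \frac{n^p}{\alpha^{2+2/(p-2)}\log^Cn}\ \le\ k^*(\alpha)\ \le\ \frac{C\,n^p}{\alpha^{2+2/(p-1)}} .
\]
\item[(b)] If $C\alpha_*\le\alpha\le n^{(p-1)/2}$, then $k^*(\alpha)=\tilde\Theta\big(n+N+N^2/n^{\lfloor p/2\rfloor}\big)$.
\end{enumerate}
\end{theorem}

\paragraph{The jump} For even $p$, the theorem gives
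\[
 k^*(C\alpha_*)=\tilde\Theta(n^{p/2})\qquad\text{and}\qquad k^*(\alpha_*/\log^Cn)=\tilde\Omega(n^{(p+1)/2}).
\]
At the conjectured computational threshold, a polylogarithmic loss in signal thus costs a polynomial factor in measurements. For odd $p$, part (b) shows that the bound $\Omega(N)$ is already loose above the threshold. For example, $k^*=\tilde\Theta(n^3/\alpha^4)$ when $p=3$ and $Cn^{1/4}\le\alpha\le n^{1/2}$.

\paragraph{Streaming and multilinear algebra} The lower bounds extend to arbitrary multi-pass streaming algorithms, with passes times memory in place of measurements. They also settle the worst-case problems in Table~\ref{tab}. Section~\ref{sec:other} has the precise statements.

\begin{table}[h]
\centering
\begin{tabular}{llll}\toprule
Problem & Resource & Matrices & Order $p\ge3$\\ \midrule
Recovery at constant $\alpha$ & measurements & $O(n\log n)$ & $\Theta(n^p)$\\
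$O(1)$-approximate spectral norm & measurements & $O(n\log n)$ & $\Theta(n^p)$\\
$O(1)$-approximate spectral norm & passes $\times$ bits & $\tilde O(n)$ & $\tilde\Theta(n^p)$\\
$O(1)$-approximate $\max_{\|y\|=1}|f(y)|$ & gradients of $f$ & $O(\log n)$ & $\Theta(n^{p-1})$\\ \bottomrule
\end{tabular}
\caption{Here $f$ is a form of degree $p$. The matrix bounds come from the power method. The tensor upper bounds come from reading or storing the whole input.}\label{tab}
\end{table}

\paragraph{What remains open} The two exponents of $\alpha$ in Theorem~\ref{thm:jump}(a) do not match. We expect the upper bound to be correct up to logarithms. That would give a jump for odd $p$ as well, which we do not prove. We also do not prove a jump in the symmetric model.

\subsection{Notation}
For vectors and tensors, $\|\cdot\|$ is the Euclidean norm, and tensors are treated as vectors in expressions such as $q\T q$. For matrices, $\|\cdot\|_2$ and $\|\cdot\|_{\mathsf F}$ are the operator and Frobenius norms. The spectral norm $\|T\|_\sigma$ is the maximum of $\la T,y_1\otimes\dots\otimes y_p\ra$ over unit vectors. For a measure $\nu$ we write $\nu[f]=\int f\,d\nu$, and we identify events with their indicators. A tilde hides powers of $L=\log n$. We set
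\[
 a=n\alpha^{-2/(p-2)},\qquad \ell=a^2/n=(\alpha_*/\alpha)^{4/(p-2)} .
\]

\subsection{Our Techniques}
The argument of \cite{KW} bounds the factor by which the squared projection of the signal on the query space can grow in one round. With unlimited rounds, we have to show that this growth never starts.

We follow the likelihood ratio of every candidate signal and \emph{freeze} it once it exceeds $e^b$. This gives an unnormalized posterior $\nu$ that is a martingale under pure noise and has density $O(e^b)$. By hypercontractivity, two samples from any such measure rarely have overlaps $|\la x_i,x_i'\ra|$ much larger than $b+\sqrt n$.

This bound then improves itself. In expectation, a pair $(x,x')$ can gain weight only through the inner product of the two signals' responses. Even moments of that inner product are controlled by those of $\mu^2\la X,X'\ra$, however the queries were chosen. At overlap $u$ the gain in the exponent is thus about $\mu^2u^p$, while the prior charges about $u^2/n$. Because $p\ge3$, the charge exceeds the gain whenever $u\ll a$. If $\alpha\ll\alpha_*$, then $a\gg\sqrt n$, and for $b=ca$ the overlaps fall all the way to their prior size $\sqrt n$. This bounds the second moment matrix of $\nu$. Hence the queries collect information slowly, and the true signal is unlikely ever to be frozen. Theorem~\ref{thm:full} follows.

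Theorem~\ref{thm:jump} needs finer information than overlaps provide. For each Hermite degree up to $O(\log n)$, we track the operator norm of the corresponding moment matrix of $\nu$. Orthogonality of the queries bounds the total future variance of each matrix by the norms at neighboring degrees. A noncommutative John--Nirenberg inequality converts this into a recursion between the norms. Below $\alpha_*$ the recursion contracts, and the overlap bound closes it at the top degree.

\subsection{Related Work}
The spiked tensor model and the unfolding algorithm are due to Montanari and Richard \cite{MR}. Unfolding was shown to work down to $\alpha_*$ in \cite{HSS,ZT}. Our upper bounds apply these known estimators to a subtensor. Evidence for hardness below $\alpha_*$ comes from restricted classes of algorithms, including sum-of-squares \cite{HKP}, low-degree polynomials \cite{KWB} and statistical queries \cite{DHsq}.

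The closest unconditional bounds that we know are those of Dudeja and Hsu \cite{DH} for memory-bounded algorithms. In our notation, they show that passes times memory is at least $N/n^{o(1)}$ in the asymmetric model. They prove a weaker bound in the symmetric model. Both bounds vary smoothly with $\alpha$, and both are at most $n^{p-1}$. Their samples each have constant signal strength. Our streaming theorem splits the same total signal among more and weaker samples, so it does not contain their result.

Several ingredients have precedents. Truncated likelihood ratios were used for adaptive matrix-vector queries by Simchowitz, El Alaoui and Recht \cite{SER}. Comparing gain and prior cost at small overlap is the idea behind the Franz--Parisi criterion \cite{BEH}, which concerns a fully observed input. Lemma~\ref{lem:apriori} is a standard type of estimate for large sets, related to those in \cite{CR}. Our streaming reduction is guided by the fact that a short message about a Gaussian sample has little Fisher information \cite{BHO}.

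\section{Preliminaries}
\subsection{Gaussian Space}
The facts in this subsection can be found in \cite{Jan}. Let $\gamma$ be the Gaussian law of $x=(x_1,\dots,x_p)$. Norms of functions are taken with respect to Gaussian measure, and $\|f\|$ is the $L^2$ norm. We use two forms of hypercontractivity. A polynomial of degree $j$ satisfies $\|f\|_{L^r}\le(r-1)^{j/2}\|f\|$ for $r\ge2$. Also, if $y,y'\in\R^n$ are standard Gaussian vectors with correlation $s\in(-1,1)$, then
\begin{equation}\label{eq:hyper}
 \E f(y)f(y')\le\|f\|_{L^{1+|s|}}^2 .
\end{equation}
The density of such a pair relative to an independent pair is
\begin{equation}\label{eq:mehler}
 (1-s^2)^{-n/2}\exp\Big(\frac{s\la y,y'\ra-s^2(\|y\|^2+\|y'\|^2)/2}{1-s^2}\Big).
\end{equation}

Consider the asymmetric model. For $d\in\mathbb Z_{\ge0}^p$, let $|d|=\sum_id_i$, and let $\calH_d$ be the span of the Hermite polynomials with degree exactly $d_i$ in $x_i$ for every $i$. This space is isometric to $\bigotimes_i\mathrm{Sym}^{d_i}(\R^n)$ and has dimension at most $n^{|d|}$. Write $\hat g$ for the tensor that corresponds to $g\in\calH_d$.

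For $B\subseteq\{i:d_i\ge1\}$, obtain $d^B$ from $d$ by subtracting one in the coordinates of $B$ and adding one in all other coordinates. By the Hermite recurrence, $\la q,X\ra g$ lies in $\bigoplus_B\calH_{d^B}$, and its component in $\calH_{d^B}$ has tensor
\begin{equation}\label{eq:product}
 \prod_{i\in B}\sqrt{d_i}\ \prod_{i\notin B}\sqrt{d_i+1}\ \cdot\ \mathrm{Sym}\,\tr_B(q\otimes\hat g).
\end{equation}
Here $\tr_B$ contracts, for each $i\in B$, the $i$-th index of $q$ with one mode-$i$ index of $\hat g$. The map $\mathrm{Sym}$ is the orthogonal projection that symmetrizes within each mode.

\subsection{Matrix Martingales}
Junge and Musat \cite[Theorem 1.1]{JM} prove a John--Nirenberg theorem with the following special case. Let $Y_0=0,Y_1,\dots,Y_m$ be a martingale of symmetric $j\times j$ matrices. If $\E[(Y_m-Y_{t-1})^2\mid\calF_t]\preceq V\,\Id$ for all $t\ge1$, then $(\E\frac1j\tr|Y_m|^r)^{1/r}\le Cr\sqrt V$ for all $r>2$, with an absolute constant $C$.

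\begin{lemma}\label{lem:jn}
Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs generating the filtration $(\calF_t)$. Let $\Delta_t$ be $\calF_{t-1}$-measurable symmetric $j\times j$ matrices with $\E[\sum_{t>s}\Delta_t^2\mid\calF_s]\preceq V\,\Id$ for all $s\ge0$. Then $\E\|\sum_t\sigma_t\Delta_t\|_2^2\le CV\log^2(2j)$.
\end{lemma}
\begin{proof}
The assumption at $s=t-1$ gives $\Delta_t^2\preceq V\,\Id$. So the theorem above applies with $2V$ in place of $V$. Take $r=3+\log j$.
\end{proof}

\subsection{Norms of Gaussian Tensors and Matrices}
A standard Gaussian tensor of order $p$ and side $r$ has spectral norm at most $C\sqrt r$ with probability at least $1-e^{-r}$ \cite{TS}. An $R\times R'$ standard Gaussian matrix $G'$ with $R\le R'$ satisfies $\|G'\T{(G')}-R'\,\Id\|_2\le C\sqrt{RR'}$ with probability at least $1-2e^{-R}$ \cite{Ver}.

\section{Number of Linear Measurements vs Signal Strength}
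This section proves Theorem~\ref{thm:full}. Everything in it applies to both models.

\subsection{Sign Experiments}
We first pass to a model in which each observation is a slightly biased sign. It can simulate both linear measurements and streaming algorithms.

Assume $\mu\le2$. Let $\pi$ be $\gamma$ conditioned on $\|x_i\|^2\le2n$ for all $i$. Then $\pi\le2\gamma$, and replacing $\gamma$ by $\pi$ changes probabilities by $o(1)$.

A \emph{sign experiment of size $k$} has $m\le n^{11p}$ steps. At step $t$ it chooses a tensor $q_t$, using a random seed and the earlier responses. It then receives $\sigma_t\in\{-1,1\}$ with conditional mean $\mu\la q_t,X\ra$. The queries must always satisfy
\begin{equation}\label{eq:constraints}
 \Pi:=\sum_tq_t\T{q_t}\preceq\Id,\qquad \tr\Pi\le k,\qquad\|q_t\|\le n^{-p}.
\end{equation}
In particular $|\mu\la q_t,X\ra|\le1/2$ on the support of $\pi$.

Let $\Pr_1$ refer to this process with $x\sim\pi$, and let $\Pr_0$ refer to the null process with uniform signs. From now on, $\E$ and $\Var$ refer to $\Pr_0$. We call the experiment \emph{blind} if the two laws of its transcript, including the seed, are within $0.01$ in total variation, and no estimator recovers $X$ with probability above $0.01$. By averaging, it suffices to prove blindness for each fixed seed.

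\begin{lemma}\label{lem:reduce}
Let $k\le n^p$. If every sign experiment of size $k$ is blind, then no algorithm with $k$ measurements recovers $X$, or distinguishes $T$ from $G$, with probability $2/3$.
\end{lemma}
\begin{proof}
Take the measurements to be orthonormal. Given $x$ and the past, the response to $q$ has law $N(\theta,1)$ with $\theta=\mu\la q,X\ra$. Let $M=n^{10p}$. Ask $q/\sqrt M$ a total of $M$ times, sum the signs, add a uniform number in $[-1,1]$, and divide by $\sqrt M$. We have $\theta^2/M\le M^{-1/2}$. So, by the local limit theorem for the binomial distribution \cite[Chapter VII]{Pet}, the result is within $O(M^{-1/4})$ of $N(\theta,1)$ in total variation. The total error is $o(1)$, and \eqref{eq:constraints} holds.
\end{proof}

\subsection{The Frozen Posterior}
Fix a budget $b\ge1$. The likelihood ratio of $x$ after $t$ steps is $W_t(x)=\prod_{s\le t}(1+\sigma_s\mu\la q_s,X\ra)$. Let $\tau=\tau(x)$ be the first $t$ with $W_t(x)>e^b$, or $\infty$ if there is none. Define
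\[
 \nu_t=W_{\min(t,\tau)}\,\pi,\qquad u_t(x)=\mu\la q_t,X\ra\,\mathbf 1\{\tau(x)\ge t\},\qquad Z_t=\nu_t[1].
\]
The function $u_t$ is determined by $\sigma_1,\dots,\sigma_{t-1}$, and
\begin{equation}\label{eq:nu}
 \nu_t=(1+\sigma_tu_t)\,\nu_{t-1},\qquad\nu_t\le2\nu_{t-1},\qquad\nu_t\le4e^b\gamma .
\end{equation}
Thus $\nu_t$ is a martingale under $\Pr_0$. We write $\nu=\nu_m$ and $Z=Z_m$, so that $\E Z=1$.

We may also \emph{halt} an experiment, by setting all later queries to zero once some condition on the observed signs is met. Let $\Halt$ be the event that the condition is ever met.

\begin{lemma}\label{lem:criterion}
Let $b\le n/10$. Define $\nu$, $Z$ and $\Pi$ from a halted version of a sign experiment, and put
\[
 \varepsilon=\sqrt{\Var Z}+\frac{1+\mu^2\E\nu[\la X,\Pi X\ra]}{b}.
\]
If $\varepsilon+\Pr_0(\Halt)\le0.004$, then the original experiment is blind.
\end{lemma}
\begin{proof}
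First consider the halted experiment. Write $\bar W=W_{\min(m,\tau)}$. A sign with mean $u$ has KL divergence at most $u^2$ from a uniform sign. By the chain rule and the martingale property,
\[
 \E\nu[\log\bar W]\le\sum_t\E\nu_{t-1}[u_t^2]=\sum_t\E\nu[u_t^2]\le\mu^2\E\nu[\la X,\Pi X\ra].
\]
Since $w\log w\ge-1$, the left side is at least $b\,\E\nu[\tau\le m]-1$. Therefore
\[
 \Pr\nolimits_1(\tau\le m)=\E\nu[\tau\le m]\le\varepsilon-\sqrt{\Var Z}.
\]
The likelihood ratio of the transcript is $\pi[W_m]\ge Z-\nu[\tau\le m]$. So the total variation distance $\E(1-\pi[W_m])_+$ is at most $\varepsilon$.

The two experiments agree outside $\Halt$. Hence the distance for the original one is at most $\varepsilon+\Pr_0(\Halt)$, and $\Pr_1(\Halt)$ obeys the same bound.

If one output $\hat X$ recovers both $X$ and $X'$, then each makes an angle of at most $30^\circ$ with it. This forces $|\la x_1,x_1'\ra|\ge\|x_1\|\|x_1'\|/2$. So a fixed output succeeds on a set of $\pi$-measure at most $2e^{-n/8}$. Since $W_m\le e^b$ when $\tau>m$, the probability of recovery is at most $\Pr_1(\Halt)+\varepsilon+2e^{b-n/8}\le0.01$.
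\end{proof}

\subsection{A Tail Bound}
For a pair $(x,x')$, define the normalized overlap $v=\max_i\la x_i,x_i'\ra^2/n$. On the support of $\pi^{\otimes2}$ we have $v\le4n$.

\begin{lemma}\label{lem:apriori}
Let $b\ge0$, and let $\nu$ be a measure on the support of $\pi$ with $\nu\le4e^b\gamma$ and $\nu[1]\le4$. Then $\nu^{\otimes2}[v\ge y]\le32p\,e^{-y/32}$ for all $y\ge16b^2/n$.
\end{lemma}
\begin{proof}
We may assume $y\le4n$. Put $u=\sqrt{ny}\ge4b$ and $s=u/(8n)$. Fix $i$, and let $f$ be the density of the $x_i$-marginal of $\nu$ relative to Gaussian measure. The assumptions give $\|f\|_{L^{1+s}}\le4e^{bs}$. On the event $\la x_i,x_i'\ra\ge u$, the kernel \eqref{eq:mehler} is at least $\exp(su-2s^2n)=e^{3y/32}$. By \eqref{eq:hyper}, this event has measure at most $16e^{2bs-3y/32}\le16e^{-y/32}$. Use $-s$ for the opposite sign, and sum over $i$.
\end{proof}

\subsection{Improving the Tail Bound}
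The next lemma is the main step. It shows that, on average, pairs under $\nu$ are almost dominated by pairs under the prior. Write $\MM[\phi]=\E\nu^{\otimes2}[\phi]$.

\begin{lemma}\label{lem:pairs}
There is a constant $c_0\in(0,1/10]$ with the following property. Suppose that $\ell\ge L^{12}$, that $b\le c_0a$, and that $Z\le4$ always. Then every fixed function $\phi(x,x')\ge0$ satisfies
\[
 \MM[\phi]\le e^{1/L}\,\pi^{\otimes2}[\phi]+e^{-L^3}\sup\phi ,
\]
where the supremum is over the support of $\pi^{\otimes2}$.
\end{lemma}
\begin{proof}
Let $z=\sum_tu_t(x)u_t(x')$. For a uniform sign $\sigma$ we have $\E(1+\sigma u)(1+\sigma u')=1+uu'\le e^{uu'}$. Applying this at each step of \eqref{eq:nu} gives
\begin{equation}\label{eq:super}
 \MM[\phi\,e^{-z}]\le\pi^{\otimes2}[\phi]\qquad\text{for every fixed }\phi\ge0 .
\end{equation}
So it suffices to prove that $\MM[z>1/L]\le e^{-L^3}$.

\emph{Removing the queries.} Let $D\in[L^3,pL^3]$ be an even integer. For every transcript,
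\[
 \nu^{\otimes2}[z^D]=\sum_{t_1,\dots,t_D}\nu[u_{t_1}\cdots u_{t_D}]^2 .
\]
A tuple with largest entry $t$ contributes $\mu^{2D}\la q_{t_1}\otimes\dots\otimes q_{t_D},Y_t\ra^2$, where $Y_t=\nu[X^{\otimes D}\mathbf 1\{\tau\ge t\}]$. Since $\Pi^{\otimes D}\preceq\Id$, these tuples together contribute at most $\mu^{2D}\|Y_t\|^2$. Since $D$ is even, $\|Y_t\|^2\le\nu^{\otimes2}[\la X,X'\ra^D]$.

Let $\delta=(p-2)/2$. Then $\mu^2|\la X,X'\ra|\le\mu^2(nv)^{p/2}=v(v/\ell)^\delta$. Summing over the $m\le2^D$ values of $t$, we obtain
\begin{equation}\label{eq:moment}
 \MM[z^D]\le2^D\,\MM\big[v^D(v/\ell)^{\delta D}\big].
\end{equation}

\emph{Bounding the overlap.} Let $v_0=256^{-1/\delta}\ell$, and choose $c_0$ so that $16c_0^2\le256^{-1/\delta}$. Then $v_0\ge16b^2/n$, and Lemma~\ref{lem:apriori} gives $\MM[v>v_0]\le e^{-cL^{12}}$. The integrand on the right of \eqref{eq:moment} is always at most $e^{CL^4}$. On $\{v\le v_0\}$ it is at most $(v/256)^D$. Hence
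\[
 \MM[(64z)^D]\le2^{-D}\,\MM[v^D]+1 .
\]
Considering the cases $z\le v/64$ and $z>v/64$ shows that $v^D\le v^De^{v/64-z}+(64z)^D$. By \eqref{eq:super},
\[
 \MM[v^D]\le\pi^{\otimes2}[v^De^{v/64}]+2^{-D}\,\MM[v^D]+1 .
\]
The first term on the right is at most $(CD)^D$, by Lemma~\ref{lem:apriori} applied to $\pi$ with $b=0$. Rearranging gives $\MM[v^D]\le(CD)^D$ for all even $D$ in our range.

\emph{Conclusion.} Take $D\in[L^3,L^3+4]$ divisible by $4$, and insert the bound for the exponent $pD/2$ into \eqref{eq:moment}. Since $\ell\ge L^{12}$ and $p\ge3$,
\[
 \MM[z^D]\le\big(CD^{p/2}\ell^{-\delta}\big)^D\le\big(CL^{-3/2}\big)^D .
\]
Markov's inequality now gives $\MM[z>1/L]\le(C/\sqrt L)^D\le e^{-L^3}$.
\end{proof}

\subsection{Wrap-up}
\begin{proof}[Proof of Theorem~\ref{thm:full}]
The assumption on $\alpha$ gives $\ell\ge L^{12}$. Take a sign experiment of size $k$, let $b=c_0a$, and halt when $Z_t>2$. Then $Z\le4$, and $c_0\sqrt n\le b\le n/10$.

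Lemma~\ref{lem:pairs} with $\phi=1$ gives $\Var Z=o(1)$. Hence $\Pr_0(\Halt)=\Pr_0(Z>2)=o(1)$. Next, $\|\Pi\|_{\mathsf F}^2\le k$ and $\|\nu[X\T X]\|_{\mathsf F}^2=\nu^{\otimes2}[\la X,X'\ra^2]$. In both models $\pi^{\otimes2}[\la X,X'\ra^2]\le Cn^p$. So Cauchy--Schwarz and Lemma~\ref{lem:pairs} give
\[
 \E\nu[\la X,\Pi X\ra]\le\sqrt{k\,\MM[\la X,X'\ra^2]}\le C\sqrt{kn^p}.
\]
By Lemma~\ref{lem:criterion}, the experiment is blind whenever
\[
 k\le\frac{c\,a^2}{\mu^4n^p}=\frac{c\,n^p}{\alpha^{4(p-1)/(p-2)}} .
\]
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}
We now work in the asymmetric model. Our aim is to replace the bound $\sqrt{kn^p}$ above by $\tilde O(k)$, which is what non-adaptive queries would achieve.

\subsection{Moment Matrices}
Let $\Sigma_d(t)$ be the operator on $\calH_d$ defined by $\la f,\Sigma_d(t)g\ra=\nu_t[fg]$. Put
\[
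 \Gamma_d(t)=\|\Sigma_d(t)\|_2=\max\{\nu_t[f^2]:f\in\calH_d,\ \|f\|=1\}.
\]
We have $\Gamma_d(0)\le2$, $\Gamma_d(t)\le2\Gamma_d(t-1)$ and $\Gamma_0(t)=Z_t$.

\begin{lemma}\label{lem:step}
Let $|d|=O(L)$. Suppose there are numbers $w_{d'}>0$ such that $\Gamma_{d'}(m)\le2w_{d'}$ always holds, for $d'=d$ and for every $d'=d^B$. Then
\[
 \E\|\Sigma_d(m)-\Sigma_d(0)\|_2^2\le CL^{p+6}\,w_d\,U,\qquad\text{where}\quad U=\max_B\ \mu^2\min(k,n^{|B|})\,w_{d^B}.
\]
\end{lemma}
\begin{proof}
Fix a transcript and functions $g_1,\dots,g_m\in\calH_d$. We first claim that
\begin{equation}\label{eq:contract}
 \Big\|\sum_t\tr_B(q_t\otimes\hat g_t)\Big\|^2\le\min(k,n^{|B|})\sum_t\|g_t\|^2 .
\end{equation}
The $t$-th summand has norm at most $\|q_t\|\|g_t\|$, so Cauchy--Schwarz gives the factor $k$. For the other factor, $\Pi\preceq\Id$ implies $\|\sum_tq_t\otimes\hat g_t\|^2\le\sum_t\|g_t\|^2$, and the linear map $\tr_B$ has norm at most $n^{|B|/2}$.

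Let $I$ be a set of steps, and let $h_I=\sum_{t\in I}\mu\la q_t,X\ra g_t$. Split $h_I$ into its at most $2^p$ Hermite components. By \eqref{eq:product}, \eqref{eq:contract} and the bounds on $\Gamma_{d^B}(m)$,
\[
 \nu[h_I^2]\le CL^p\,U\sum_{t\in I}\|g_t\|^2 .
\]
To handle the freezing time we use the Rademacher--Menshov argument. Every initial segment of $\{1,\dots,m\}$ is a disjoint union of $O(L)$ dyadic intervals. So, pointwise, $(\sum_tu_tg_t)^2\le CL\sum_Ih_I^2$, where the sum is over all dyadic intervals in $\{1,\dots,m\}$. Each step lies in $O(L)$ of them, and therefore
\begin{equation}\label{eq:rm}
 \nu\Big[\Big(\sum_tu_tg_t\Big)^2\Big]\le CL^{p+2}\,U\sum_t\|g_t\|^2 .
\end{equation}

Define symmetric operators $\tilde\Delta_t$ on $\calH_d$ by $\la f,\tilde\Delta_tg\ra=\nu[fgu_t]$. Then $\sum_t\la\tilde\Delta_tf,g_t\ra=\nu[f\sum_tu_tg_t]$. Apply Cauchy--Schwarz and \eqref{eq:rm}, and maximize over the $g_t$. This shows that for every transcript
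\[
 \sum_t\tilde\Delta_t^2\preceq V\,\Id,\qquad V=CL^{p+2}w_dU .
\]
By \eqref{eq:nu}, $\Sigma_d(t)-\Sigma_d(t-1)=\sigma_t\Delta_t$ with $\Delta_t=\E[\tilde\Delta_t\mid\calF_{t-1}]$. Jensen's inequality gives $\Delta_t^2\preceq\E[\tilde\Delta_t^2\mid\calF_{t-1}]$. Hence $\E[\sum_{t>s}\Delta_t^2\mid\calF_s]\preceq V\,\Id$ for all $s$. Now apply Lemma~\ref{lem:jn}, using $\log\dim\calH_d=O(L^2)$.
\end{proof}

\subsection{Closing the Recursion}
Let $\Lambda=L^{2p+7}$.

\begin{lemma}\label{lem:close}
Suppose that $\mu^2k\ge1$ and $b:=\Lambda\mu^2k\le n/10$. Suppose also that either
\begin{enumerate}
\item[(i)] $J=8b$, or
\item[(ii)] $J=4\sqrt n$, $\ell\ge L^{12}$ and $b\le c_0a$.
\end{enumerate}
If
\begin{equation}\label{eq:small}
 \mu^2\min(k,n^j)\,J^{p-2j}\le1/\Lambda\qquad\text{for }j=0,\dots,p,
\end{equation}
then every sign experiment of size $k$ is blind.
\end{lemma}
\begin{proof}
Let $D=\lceil p\log_2n\rceil$. Call $d$ \emph{admissible} if $|d|\le D+p$ and all its entries have the same parity. There are $O(L^p)$ admissible degrees. If $d$ is admissible and $|d|\le D$, then every $d^B$ is admissible. Define
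\[
 w_d=\Lambda\max\big(1,\ bJ^{|d|-p}\big).
\]
Halt as soon as $Z_t>2$ or $\Gamma_d(t)>w_d$ for some admissible $d$. Then $Z\le4$ and $\Gamma_d(m)\le2w_d$ always. Moreover, $\Halt$ occurs only if one of the halting conditions holds at time $m$. We check the requirements of Lemma~\ref{lem:criterion} in turn.

\emph{Degrees with $|d|\le D$.} We claim that
\begin{equation}\label{eq:weights}
 \mu^2\min(k,n^{|B|})\,w_{d^B}\le w_d/\Lambda\qquad\text{for all }B .
\end{equation}
If $bJ^{|d^B|-p}\ge1$, this follows from \eqref{eq:small}, because $|d^B|=|d|+p-2|B|$. Otherwise $w_{d^B}=\Lambda$ and $|d^B|<p$. Then $d^B$ has a zero entry, so all entries of $d$ are odd and $|d|\ge p$. The left side of \eqref{eq:weights} is then at most $\Lambda\mu^2k=b\le w_d/\Lambda$, as claimed.

Lemma~\ref{lem:step} and Markov's inequality now give $\Pr_0(\Gamma_d(m)>w_d)\le CL^{p+6}/\Lambda$. The sum over these degrees is $o(1)$.

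\emph{Degrees with $|d|>D$.} Since $J\le n$, we have $2^{|d|}\ge J^p$ and $w_d\ge\Lambda(J/2)^{|d|}$. In case (i), H\"older's inequality and hypercontractivity give, for every unit $f\in\calH_d$,
\[
 \nu[f^2]\le4^{1-1/b}\big(4e^b\gamma[|f|^{2b}]\big)^{1/b}\le4e\,(2b)^{|d|}\le w_d .
\]
In case (ii), let $K_d(x,x')=\sum_ff(x)f(x')$, summed over the orthonormal Hermite basis of $\calH_d$. Then $\|\Sigma_d(m)\|_{\mathsf F}^2=\nu^{\otimes2}[K_d^2]$ and $\pi^{\otimes2}[K_d^2]\le4n^{|d|}$. On the support of $\pi$, each basis polynomial is bounded by $n^{C|d|}$, so $\sup K_d^2\le e^{CL^2}$. Lemma~\ref{lem:pairs} gives $\E\Gamma_d(m)^2\le Cn^{|d|}$. Hence $\Pr_0(\Gamma_d(m)>w_d)\le C/\Lambda^2$, and the sum over these degrees is again $o(1)$.

\emph{The total mass.} Apply Lemma~\ref{lem:step} at $d=0$, with $2$ in place of $w_0$. The only neighboring degree is $(1,\dots,1)$, whose weight is $\Lambda b$. By \eqref{eq:small} with $j=0$,
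\[
 \Var Z\le CL^{p+6}\mu^2\Lambda b\le CL^{p+6}\,b/J^p .
\]
This is $o(1)$ in both cases, since $\Lambda\le b\le n$ and $p\ge3$. We conclude that $\Pr_0(\Halt)=o(1)$.

\emph{The projection of the signal.} Write $x_i\T{x_i}=\Id+(x_i\T{x_i}-\Id)$ in each mode. This gives
\[
 \la X,\Pi X\ra=\sum_{S\subseteq\{1,\dots,p\}}f_S,\qquad f_S=\Big\la\Pi_S,\ \bigotimes_{i\in S}(x_i\T{x_i}-\Id)\Big\ra ,
\]
where $\Pi_S$ is the partial trace of $\Pi$ over the $j=p-|S|$ modes outside $S$. We have $0\preceq\Pi_S\preceq n^j\Id$ and $\tr\Pi_S\le k$. Therefore
\[
 \|f_S\|^2\le2^p\|\Pi_S\|_{\mathsf F}^2\le2^pk\min(k,n^j).
\]
The function $f_S$ lies in $\calH_d$ for the admissible degree $d=2\cdot\mathbf 1_S$, for which $|d|-p=p-2j$. By \eqref{eq:small} and the definition of $b$,
\[
 \nu[f_S]^2\le4\,\nu[f_S^2]\le C\Lambda\max(1,bJ^{p-2j})\,k\min(k,n^j)\le C\Lambda k^2 .
\]
Thus $\mu^2\nu[\la X,\Pi X\ra]/b\le C/\sqrt\Lambda=o(1)$. Also $1/b=o(1)$, so Lemma~\ref{lem:criterion} applies.
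\end{proof}

\subsection{The Lower Bounds}
Except for the term $n$ in part (b), we prove each bound by showing blindness and invoking Lemma~\ref{lem:reduce}.

For part (a), take $k=c_0a/(\Lambda\mu^2)=c_0n^p/(\Lambda\alpha^{2+2/(p-2)})$ and use case (ii) of Lemma~\ref{lem:close}. Here $b=c_0a$, and $\mu^2k\ge1$ because $a\ge\sqrt n$. The left side of \eqref{eq:small} is at most $4^p\mu^2n^{p/2}=4^p(\alpha/\alpha_*)^2$. So \eqref{eq:small} and $\ell\ge L^{12}$ both hold when the constant $C$ in the theorem is large enough.

For part (b), we treat the three terms separately.

\emph{The term $N$.} Take $b=1000$ and do not halt. Since $\nu_t\le4e^b\gamma$ and $\gamma[X\T X]=\Id$, we have $\nu[\la X,\Pi X\ra]\le Ck$ and $\Var Z=\sum_t\E(\nu_{t-1}[u_t])^2\le C\mu^2k$. Lemma~\ref{lem:criterion} gives blindness for $k\le cN$.

\emph{The term $N^2/n^h$, where $h=\lfloor p/2\rfloor$.} We have $N\le n^{p/2}$, so this term matters only when $p=2h+1$. Let $k=N^2/(8\Lambda^2n^h)$. If $k<N$, the previous bound suffices. Otherwise use case (i) of Lemma~\ref{lem:close}, in which $J=N/(\Lambda n^h)\le\sqrt n$. For $j\le h$, the left side of \eqref{eq:small} is at most $\mu^2n^hJ=1/\Lambda$. For $j>h$, it is at most $\mu^2k/J=1/(8\Lambda)$.

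\emph{The term $n$.} Reveal $G$ and $x_2,\dots,x_p$ to the algorithm. Each measurement is then a linear functional of $x_1$. After at most $n/2$ measurements, the component of $x_1$ in some subspace of dimension at least $n/2$ is still standard Gaussian. So $\|\hat X-X\|^2\ge(1/2-o(1))\|X\|^2$ with probability $1-o(1)$.

\subsection{The Upper Bounds}
Let $\kappa$ be a large constant, and take the constant $C$ in the theorem large in terms of $\kappa$. All side lengths below are at least $\kappa^{1/p}$. So the constantly many Gaussian norm estimates that we use hold together with probability at least $0.95$. In particular, the first $r$ coordinates of $x_i$ have squared norm in $[r/2,2r]$ for each side length $r$ that occurs.

Call unit vectors $y_1,\dots,y_p$ a \emph{warm start} if $\la y_i,x_i\ra^2\ge r/4$ for all $i$, for some $r$ with $r^{p-1}\ge\kappa N$. Given a warm start, contract $T$ with all $y_j$ for $j\ne i$. This takes $n$ measurements. It returns $\theta x_i+\zeta$ with $\theta^2\ge4^{1-p}\kappa$ and $\|\zeta\|\le\|G\|_\sigma=O(\sqrt n)$. We thus learn the direction of each $x_i$, up to sign and an error $O(\kappa^{-1/2})$. One more measurement, along the product of these directions, gives $X$ with relative error $O(\kappa^{-1/2}+1/\alpha)$. It remains to find a warm start.

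For part (a), read the corner of $T$ with side $r=\lceil(\kappa N)^{1/(p-1)}\rceil\le n$. Its signal has squared norm at least $2^{-p}\kappa r$, and its noise has spectral norm $O(\sqrt r)$. Its best rank-one approximation therefore has correlation $1-O(\kappa^{-1/2})$ with the signal, so the factors form a warm start. The total cost is $r^p+pn+1=O(N^{p/(p-1)})=O(n^p/\alpha^{2+2/(p-1)})$.

For part (b), let $r=\min(n,\lceil(\kappa N)^{1/h}\rceil)$ and $R=r^h$. Let $r'$ be the least integer with $R':=(r')^{p-h}\ge\max(R,\kappa^2N^2/R)$. Since $\kappa^2N^2\le n^p$, we have $r'\le n$ and $r^{p-1}\ge\kappa N$. Also $R'=O(N+N^2/n^h)$.

Take the corner with side $r$ in $h$ chosen modes and side $r'$ in the others. Flatten it to an $R\times R'$ matrix $F=\mu y\T z+G'$. Then
\[
 \big\|F\T F-R'\,\Id-\mu^2\|z\|^2y\T y\big\|_2=O\big(\sqrt{RR'}+\mu R\sqrt{R'}\big)=O(\kappa^{-1/2})\,\mu^2\|y\|^2\|z\|^2 ,
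\]
where we used $R'\ge\sqrt{RR'}\ge\kappa N$. Run $O(\log n)$ steps of the power method on $F\T F-R'\,\Id$ from a random start. With probability $1-o(1)$, this finds $y/\|y\|$ up to sign and an error $O(\kappa^{-1/2})$. Each step costs $R+R'$ measurements. A best rank-one approximation of the result gives warm start vectors for the $h$ chosen modes, and three choices cover all modes. The total cost is $O(n+R'\log n)$. This completes the proof of Theorem~\ref{thm:jump}. \qed

\section{Lower Bounds for Other Problems}\label{sec:other}
\subsection{Multi-pass Streaming}
Let $M=n^{10p}$. A streaming algorithm makes $P$ passes over the samples $T_i=\mu X/\sqrt M+G_i$, for $i=1,\dots,M$, where the $G_i$ are independent copies of $G$. Note that $\sum_iT_i/\sqrt M$ is distributed as $T$. The algorithm may process each sample arbitrarily, but it keeps only $s\ge\log n$ bits between samples. In the null case, $T_i=G_i$.

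\begin{theorem}\label{thm:stream}
The lower bounds of Theorems~\ref{thm:full} and~\ref{thm:jump}, without the additive term $n$, hold for streaming algorithms with $Ps$ in place of the number of measurements.
\end{theorem}
\begin{proof}
All these bounds were proved by showing blindness. So it suffices to simulate the algorithm by a sign experiment of size $O(Ps)$ with parameter $2\mu$. We may assume that $Ps\le n^p$, that $x\sim\pi$, and that the algorithm is deterministic. Regard its $m=PM$ successive memory states as public messages.

\emph{Removing rare messages.} Let $\eta=1/(100m)$. At each step, send an abort symbol and stop if the intended message has conditional null probability below $\eta2^{-s}$. Also abort independently with probability $\eta$. The null probability of ever aborting is at most $0.02$. Every possible message now has conditional null probability at least $\eta2^{-s-1}$.

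Each message depends on one sample and on the earlier messages. So, under the null and given any prefix of the messages, the samples are independent. Each has density at most $e^K$ relative to Gaussian measure, where $K=P\log(2^{s+1}/\eta)=O(Ps)$. Every unit linear functional of $G_i$ therefore exceeds $y\ge0$ with conditional probability at most $e^{K-y^2/2}$. Hence the conditional mean $\bar G_i$ and covariance $V_i$ satisfy $\|\bar G_i\|^2,\|V_i\|_2=O(K)$. The same tail bound shows that, for $H=\mu X/\sqrt M$,
\[
 \E\big[e^{\la H,G_i\ra-\|H\|^2/2}\ \big|\ \text{prefix}\big]=1+\la H,\bar G_i\ra+O(K\|H\|^2).
\]
Here we used $K\|H\|^2=O(n^{2p}/M)=o(1)$.

Given $x$, the likelihood ratio of the prefix is the product of these quantities over $i$. Let $\xi(\omega)$ be the change in the current sample's conditional mean caused by the next message $\omega$. It has null mean zero, and the conditional likelihood ratio of $\omega$ is $1+\la H,\xi(\omega)\ra+O(K\|H\|^2)$.

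\emph{The simulation.} Draw two independent candidates $\omega,\omega'$ from the conditional null law of the next message, and ask
\[
 q_t=\frac{\xi(\omega)-\xi(\omega')}{2\sqrt M}.
\]
Keep $\omega$ if $\sigma_t=1$, and keep $\omega'$ otherwise. With parameter $2\mu$, the sign has mean $\la H,\xi(\omega)-\xi(\omega')\ra$. The kept message therefore has likelihood ratio exactly $1+\la H,\xi\ra$. Each step incurs KL divergence $O(K^2\|H\|^4)$ from the true law, for a total of $O(n^{5p}/M)=o(1)$. Under the null, the simulation is exact.

\emph{The constraints.} We have $\|q_t\|=O(\sqrt{K/M})\le n^{-p}$. Under the null, the conditional mean of $q_t\T{q_t}$ is $\operatorname{Cov}(\xi)/(2M)$. By the law of total covariance, the running sum of the $q_t\T{q_t}$ plus $\frac1{2M}\sum_iV_i$ is a martingale that starts at $\Id/2$. Its increments have Frobenius norm $O(Kn^{p/2}/M)$. Its expected squared displacement is thus $O(PK^2n^p/M)=o(1)$, and so $\Pi\preceq\Id$ with probability $1-o(1)$. Orthogonality of martingale increments also gives
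\[
 \E\tr\Pi=\frac1{2M}\sum_i\E\|\bar G_i\|^2=O(K).
\]
Hence \eqref{eq:constraints} holds for some $k=O(Ps)$ with null probability at least $0.98$. Stop the simulation just before any violation.

The result is a sign experiment of size $k$. It stops early or aborts with null probability at most $0.04$. If it is blind, the same event has planted probability at most $0.05$. The streaming algorithm then has distinguishing advantage and recovery probability at most $0.1+o(1)$.
\end{proof}

\subsection{Spectral Norm and Optimization on the Sphere}
\begin{theorem}
Let $1\le\beta\le\alpha_*/\log^Cn$, and let $k_\beta=c\,n^p/\beta^{4(p-1)/(p-2)}$. Solving any of the following problems with probability $9/10$ on every tensor $T$ requires $k_\beta$ adaptive linear measurements.
\begin{enumerate}
\item Estimate $\|T\|_\sigma$ within a factor $\beta$, that is, output a number in $[\|T\|_\sigma/\beta,\|T\|_\sigma]$.
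\item Find unit vectors with $\la T,y_1\otimes\dots\otimes y_p\ra\ge\|T\|_\sigma/\beta$.
\item Maximize $|f(y)|$ over the unit sphere within a factor $\beta$, where $f(y)=\la T,y^{\otimes p}\ra$.
\end{enumerate}
The third problem requires $k_\beta/n$ gradient queries. Any $P$-pass algorithm with $s\ge\log n$ bits that solves the first problem on turnstile streams of polynomial length, with polynomially bounded integer updates, has $Ps\ge k_\beta$.
\end{theorem}
\begin{proof}
Use the symmetric model, and let $C_1$ be such that $\|G\|_\sigma\le C_1\sqrt n$ with probability $1-o(1)$. For the planted tensor, with probability $1-o(1)$,
\[
 \|T\|_\sigma\ge f(x_1/\|x_1\|)\ge(\alpha/2-C_1)\sqrt n .
\]
Take $\alpha=6C_1\beta$. A solution to any of the three problems then distinguishes $T$ from $G$, after at most one more measurement to evaluate it. So Theorem~\ref{thm:full} applies. A gradient of $f$ consists of $n$ linear measurements, which gives the second claim.

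For the last claim, round the entries of $M^2T_i$ to integers and present them as updates. With probability $1-o(1)$, they are all at most $M^3$ in absolute value. Their sum, divided by $M^{5/2}$, differs from $\sum_iT_i/\sqrt M$ by $o(1)$ in norm. A norm estimate therefore distinguishes the two cases of Theorem~\ref{thm:stream}.
\end{proof}

For constant $\beta$, the query bounds are optimal. Indeed, $n^p$ measurements determine $T$, and $O(n^{p-1})$ gradients determine $f$ by interpolation. The streaming bound is optimal up to one logarithmic factor, since one pass with $O(n^p\log n)$ bits stores the input.

\end{document}
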